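\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\nest}{\mathcal{N}}
\begin{document}
\title[Core-free Nest graphs]
{A short proof of the classification of edge-transitive core-free Nest graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Nest graph is a $6$-valent graph with an automorphism $\rho$ having two orbits of equal length, one of which induces a cycle. Kov\'acs determined the edge-transitive Nest graphs for which $\la\rho\ra$ is core-free in the automorphism group; there are four of them. We give a short proof of his theorem, based on the $(-2)$-eigenvector that equals $1$ on one orbit of $\rho$ and $-1$ on the other. The proof involves no computer calculation and no census of small graphs, and it needs neither the classification of arc-transitive circulants nor Lucchini's theorem.
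\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Graphs are finite and simple throughout, and groups are finite.
A {\em bicirculant} is a graph with an automorphism consisting of two cycles of equal length. Regular bicirculants in which one of the two orbits induces a cycle are known as generalised Petersen, Rose Window and Taba\v{c}jn graphs when the valency is $3$, $4$ and $5$, respectively. Their edge-transitive members were found in \cite{FGW,KKM,AHKOS}. For valency $6$ one obtains the {\em Nest graphs}, studied by Jajcay et al.~\cite{JMSV}.

Let $n\ge 4$, let $S$ be a $4$-element subset of $\Z_n$, and let $k\in\Z_n$ with $2k\ne 0$. The Nest graph $\nest(n;S;k)$ has vertex set $\Omega=U\cup V$, where $U=\{u_i : i\in\Z_n\}$ and $V=\{v_i : i\in\Z_n\}$. Its edges are, for $i\in\Z_n$,
\begin{itemize}
\item the {\em rim edges} $\{u_i,u_{i+1}\}$,
\item the {\em hub edges} $\{v_i,v_{i+k}\}$,
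\item the {\em spokes} $\{u_i,v_{i+s}\}$ with $s\in S$.
\end{itemize}
It has the automorphism $\rho=(u_0,u_1,\ldots,u_{n-1})(v_0,v_1,\ldots,v_{n-1})$. The sign of $k$ is immaterial. Shifting the subscripts in $V$ replaces $S$ by a translate and does not change $\rho$. Thus one can always arrange that $S=\{0,a,b,c\}$, and the graph is then written $\nest(n;a,b,c;k)$.

\begin{defi}
The graph $\G=\nest(n;S;k)$ is {\em core-free} if the only normal subgroup of $\aut(\G)$ contained in $\la\rho\ra$ is the trivial one.
\end{defi}

The purpose of this paper is to give a short proof of the following theorem of Kov\'acs.

\begin{thm}\label{main}
{\rm (\cite[Theorem~1.2]{K})}
Every edge-transitive core-free Nest graph is isomorphic to one of
$$
\nest(5;1,2,3;2),\quad \nest(8;1,3,4;3),\quad \nest(8;1,2,5;3),\quad \nest(12;2,4,8;5).
$$
\end{thm}

The proof in \cite{K} obtains the cases $n\le 50$ from the computer census in \cite{JMSV}. For larger $n$ it analyses minimal blocks of imprimitivity, continuing the work of Kov\'acs and Ruff~\cite{KR}. That analysis goes through M\"uller's list of primitive groups containing an element with two cycles~\cite{M}. It also uses the classification of arc-transitive circulants, Lucchini's bound on core-free cyclic subgroups, a characterisation of the graphs $\nest(2m;2,m,2+m;1)$, and several {\sc Magma} computations.

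We keep from \cite{K,KR} the plan of studying a minimal block. The new ingredient is the module spanned by the images of the function that is $1$ on $U$ and $-1$ on $V$. A trace computation in this module excludes blocks of size $2$. The same module disposes of the unwanted blocks of size $4$, and it determines $S$ and $k$ once $n$ is known. A classical theorem of Wielandt excludes larger blocks, provided that there are at least three of them.

\begin{rem}
Like the proof in \cite{K}, ours depends on M\"uller's theorem, and hence on the classification of finite simple groups. We need only the consequence stated as Theorem~\ref{M}, and only when there are at most two blocks.
\end{rem}

Section~\ref{sec:known} lists the background results. The module is introduced in Section~\ref{sec:module} and applied to blocks in Section~\ref{sec:blocks}. Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}.

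\section{Preliminaries}\label{sec:known}
\subsection{Graph theory}
The image of a vertex $x$ under an automorphism $g$ is written $x^g$. Automorphisms act on complex functions $h$ on the vertex set by $(gh)(x)=h(x^g)$, and this action commutes with the adjacency matrix. Two sets of vertices are called {\em adjacent} if some edge joins them. The next lemma is standard.

\begin{lem}\label{cover}
Let $\G$ be a connected graph, let $G\le\aut(\G)$ be vertex- and edge-transitive, and let $K\lhd G$ be intransitive. Then no $K$-orbit contains an edge, and there is a number $r$ such that any two adjacent $K$-orbits induce an $r$-regular bipartite graph. If $r=1$, then $K$ is semiregular.
\end{lem}
\begin{proof}
The $K$-orbits are permuted transitively by $G$, so they have equal size. Some edge joins two distinct orbits, hence every edge does. The graph between two adjacent orbits is regular because $K$ is transitive on both, and by edge-transitivity its valency does not depend on the pair. If $r=1$, then an element of $K$ fixing a vertex fixes all its neighbours, and so is trivial.
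\end{proof}

\subsection{Group theory}
By a {\em minimal block} of a transitive group we mean a block that is minimal among those with more than one point. The whole set is allowed, so a minimal block exists for primitive groups too. Recall that the setwise stabiliser of a minimal block acts primitively on it, and that a non-trivial normal subgroup of a primitive group is transitive. We quote two theorems.

\begin{thm}\label{W}
{\rm (Wielandt \cite{W49}; see also \cite[\S 25]{W64})}
A primitive group of degree $2e\ge 4$ containing a regular dihedral subgroup is $2$-transitive.
\end{thm}

\begin{thm}\label{M}
{\rm (M\"uller \cite[Theorem~3.3]{M})}
A primitive group of degree $2e$ containing an element with two cycles of length $e$ is $2$-transitive, unless possibly $e=5$ or $e=8$.
\end{thm}

\section{Nest graphs and the eigenvalue $-2$}\label{sec:module}
As in \cite{K}, we allow any edge-transitive group in which $\la\rho\ra$ is core-free. The following is in force for the rest of the paper.

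\begin{hypo}\label{hypo}
$\G=\nest(n;S;k)$, $C=\la\rho\ra$ and $C\le G\le\aut(\G)$. The group $G$ is edge-transitive, and no non-trivial subgroup of $C$ is normal in $G$.
\end{hypo}

The graph $\G$ is connected. Every edge-transitive group containing $C$ is vertex-transitive, since it maps a rim edge to a spoke. Also $n\ge5$: if $n=4$, then $\rho^2$ sends each vertex to its unique non-neighbour, and so is central in $G$.

For $c\in\Z_n$ put $\nu(c)=|S\cap(S+c)|$. Then $u_i$ and $u_j$ have $\nu(i-j)$ common neighbours in $V$, and $v_i$ and $v_j$ have $\nu(i-j)$ common neighbours in $U$.

Our first lemma takes the place of \cite[Lemma~4.1]{KR} and \cite[Section~4]{K}.

\begin{lem}\label{fixU}
No non-trivial normal subgroup of $G$ fixes $U$ setwise.
\end{lem}
\begin{proof}
Suppose that there is such a subgroup. Its orbits are blocks of some size $d>1$, each lying in $U$ or in $V$. They are therefore the orbits of the subgroup $C_d\le C$ of order $d$. Let $K\ge C_d$ be the kernel of the action of $G$ on these blocks, and let $r$ be as in Lemma~\ref{cover}. If $r=1$, then $K$ is semiregular, so $C_d=K\lhd G$, which is impossible. The only neighbours of $u_0$ in $U$ are $u_1$ and $u_{-1}$. Hence $r=2$, and these two vertices lie in one block, which does not contain $u_0$. It follows that $d=n/2\ge3$, and that $S$ has two even and two odd elements.

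If $K$ acts faithfully on the cycle induced by $U$, then $K$ is either $C_d$ or dihedral of order $2d$. Then $C_d$ is characteristic in $K$, hence normal in $G$, a contradiction. So some $g\in K$ fixes $U$ pointwise and moves a vertex $v\in V$. Let $u\in U$ be adjacent to $v$. Then $v$ and $v^g$ are the two neighbours of $u$ in one block, and they have at least four common neighbours.

An element of $G$ taking $\{u,v\}$ to a rim edge takes $\{v,v^g\}$ to a pair $\{u_{i-1},u_{i+1}\}$. This pair has just one common neighbour in $U$, so $\nu(2)\ge3$. Thus adding $2$ interchanges either the two even or the two odd elements of $S$. This gives $n=4$, a contradiction.
\end{proof}

Let $A$ be the adjacency matrix of $\G$, and let $f$ be the function equal to $1$ on $U$ and to $-1$ on $V$. Then $Af=-2f$. For $C\le H\le G$ put
$$
W_H=\operatorname{span}_{\mathbb C}\{gf : g\in H\},\qquad W=W_G.
$$
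Thus $A$ acts on $W$ as the scalar $-2$. As $W_H$ is spanned by rational vectors, the characteristic polynomial of $\rho$ on $W_H$ is a product of cyclotomic polynomials. For an $n$th root of unity $\zeta$ write $S(\zeta)=\sum_{s\in S}\zeta^s$.

\begin{lem}\label{eigen}\
\begin{enumerate}[{\rm (1)}]
\item $G$ acts faithfully on $W$. In particular, every prime power dividing $n$ divides the order of some eigenvalue of $\rho$ on $W$.
\item Every eigenvalue $\zeta$ of $\rho$ on $W$ satisfies
\begin{equation}\label{eq:norm}
|S(\zeta)|^2=|1+\zeta|^2\,|1+\zeta^k|^2,
\end{equation}
and it is simple if $\zeta\ne-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The kernel of the action fixes $f$, and hence $U$. Apply Lemma~\ref{fixU}.

(2) The functions $h$ with $\rho h=\zeta h$ are given by $h(u_i)=p\zeta^i$ and $h(v_i)=q\zeta^i$, where $p,q\in\mathbb C$. As usual for bicirculants, $A$ acts on the pair $(p,q)$ by a $2\times2$ matrix, namely
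$$
M(\zeta)=\begin{pmatrix}\zeta+\zeta^{-1} & S(\zeta)\\[2pt] \overline{S(\zeta)} & \zeta^k+\zeta^{-k}\end{pmatrix}.
$$
If $h\in W$, then $(p,q)$ lies in the kernel of $M(\zeta)+2I$. The diagonal entries of this matrix are $|1+\zeta|^2$ and $|1+\zeta^k|^2$. So it is singular only if \eqref{eq:norm} holds, and it is non-zero if $\zeta\ne-1$.
\end{proof}

The next lemma is the key step. Its proof starts from the familiar fact that an invariant projection is constant on the edges of an edge-transitive graph.

\begin{lem}\label{trace}
Let $C\le H\le G$, and suppose that one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $h(v_i)=-h(u_i)$ for all $h\in W_H$ and all $i\in\Z_n$.
\item $k=\pm1$, and $-1$ is not an eigenvalue of $\rho$ on $W_H$.
\end{enumerate}
Then $H$ is not edge-transitive.
\end{lem}
\begin{proof}
Suppose that it is. Let $m=\dim W_H$, and let $P$ be the matrix of the orthogonal projection onto $W_H$. It is real, symmetric and $H$-invariant. So its diagonal entries are all $m/(2n)$, and it takes a single value $\gamma$ on adjacent pairs. Comparing diagonal entries in $AP=-2P$ gives $\gamma=-m/(6n)$.

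We also have $P(v_i,v_{i+1})=\gamma$. This is clear in case (b). In case (a) the rows and columns of $P$ lie in $W_H$, so $P(v_i,v_{i+1})=-P(u_i,v_{i+1})=P(u_i,u_{i+1})$. Therefore the trace of $\rho$ on $W_H$ is
$$
t=\sum_{x\in\Omega}P(x,x^\rho)=2n\gamma=-m/3.
$$

The eigenvalues of $\rho$ on $W_H$ are simple: in case (a) because an eigenvector is determined by its eigenvalue and its value at $u_0$, and in case (b) by Lemma~\ref{eigen}(2). So they are the primitive $d$th roots of unity for $d$ in some set $D$, and $1\in D$ because $\rho f=f$. With $\varphi$ and $\mu$ denoting the Euler and M\"obius functions, we obtain
$$
0=m+3t=\sum_{d\in D}\big(\varphi(d)+3\mu(d)\big).
$$
The summand equals $4$, $-2$, $-1$ for $d=1,2,3$, and it is positive for all $d\ge4$. Hence the sum is at least $1$, a contradiction.
\end{proof}

\section{Minimal blocks}\label{sec:blocks}
Fix a minimal block $B$ for $G$ containing $u_0$. Let $\ell$ be the number of its images under $G$; from now on these images are simply called the blocks. Let $K$ be the kernel of the action of $G$ on them.

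If $B\subseteq U$, then the blocks are the orbits of a non-trivial subgroup of $C$, and $K$ contradicts Lemma~\ref{fixU}. So $B$ meets $V$, and after shifting the subscripts in $V$ we may assume that $v_0\in B$. Then $C$ is transitive on the blocks, $n=e\ell$ where $|B|=2e$, and the blocks are
$$
B_j=\{u_i,v_i : i\equiv j \!\!\pmod \ell\},\qquad j\in\Z_\ell .
$$

\begin{lem}\label{blocks}
We have $e\ge2$, and the blocks are the $K$-orbits.
\end{lem}
\begin{proof}
If $e=1$, then $f$ takes opposite values at the two points of each block, and so does $gf$ for every $g\in G$. This contradicts Lemma~\ref{trace}(a). Thus $\rho^\ell\in K$ acts non-trivially on $B$. Since the stabiliser of $B$ is primitive on $B$, its normal subgroup $K$ is transitive on $B$.
\end{proof}

Suppose that $\ell\ge2$. Let $r$ be the number given by Lemma~\ref{cover} for $K$, and let $T$ be the set of $j\in\Z_\ell$ such that $B_j$ is adjacent to $B_0$. Then $T=-T$, $0\notin T$ and $|T|=6/r$. Listing the neighbours of $u_0$ and of $v_0$, and negating the second list, we find that
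\begin{equation}\label{eq:T}
\{1,-1\}\cup S\ \equiv\ \{k,-k\}\cup S\ \equiv\ \text{$r$ copies of $T$} \pmod \ell
\end{equation}
as multisets. In particular, $k\equiv\pm1\pmod\ell$.

\begin{lem}\label{common}
Suppose that $\ell\ge3$, or that $\ell=2$ and $2k=\pm2$. Then any two distinct vertices of a block have exactly $6(r-1)/(2e-1)$ common neighbours.
\end{lem}
\begin{proof}
For distinct $x,y\in B$, let $X(x,y)$ be the number of their common neighbours. Each neighbour of $x$ has $r-1$ further neighbours in $B$, so $\sum_{y}X(x,y)=6(r-1)$. It remains to show that $X$ is constant.

Let $i\ne j$ be multiples of $\ell$ in $\Z_n$. If $\ell\ge3$, then $i-j\notin\{\pm2,\pm2k\}$, and so $X(u_i,u_j)$ and $X(v_i,v_j)$ both equal $\nu(i-j)$. If $2k=\pm2$, then both equal $\nu(i-j)+1$ when $i-j=\pm2$, and $\nu(i-j)$ otherwise. Moreover, $X(u_i,v_j)$ depends only on $j-i$. Hence $X$ is preserved by the involution $\tau : u_i\leftrightarrow v_{-i}$ of $B$.

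The stabiliser of $B$ and $\tau$ thus generate a primitive group on $B$ that preserves $X$. It contains the regular dihedral group $\la\rho^\ell,\tau\ra$, so it is $2$-transitive by Theorem~\ref{W}.
\end{proof}

\begin{cor}\label{four}
If $\ell\ge3$, then $e=2$ and $r\le3$.
\end{cor}
\begin{proof}
As $1$ and $-1$ are distinct elements of $T$, we have $r\le3$. If $r=2$ or $3$, then $2e-1$ divides $12$ by Lemma~\ref{common}, so $e=2$. If $r=1$, then $K$ is semiregular, so $\la\rho^\ell\ra$ has index $2$ in $K$. The squares of the elements of $K$ then generate a normal subgroup of $G$ inside $C$. This subgroup is trivial, and again $e=2$.
\end{proof}

\begin{prop}\label{even}
If $\ell\ge3$, then $r=2$.
\end{prop}
\begin{proof}
The blocks have size $4$. Suppose that $r=1$ or $3$. Between two adjacent blocks, either the edges or the non-edges form a perfect matching. By connectedness, $K$ acts faithfully on $B$. The stabiliser of $B$ induces $A_4$ or $S_4$ on $B$, and $K$ induces a non-trivial normal subgroup of this group. So $K$ has a characteristic Klein four-subgroup $Q=\{1,z_1,z_2,z_3\}$, which is regular on each block and contains $z_1:=\rho^\ell$. Moreover, $G$ permutes $z_1,z_2,z_3$ transitively by conjugation.

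Let $G_j$ be the centraliser of $z_j$ in $G$. It has index $3$, and $G_1\ge QC$ is vertex-transitive. The involutions $z_2$ and $z_3$ interchange $U$ and $V$, so $z_1f=f$ and $z_2f=z_3f=-f$.

If $g\in G_1$, then conjugation by $g$ preserves $\{z_2,z_3\}$, so $z_2$ and $z_3$ both negate $gf$. One of them maps $u_i$ to $v_i$. Thus $G_1$ satisfies condition (a) of Lemma~\ref{trace}, and it is not edge-transitive. Equivalently, the stabiliser of an edge in $G$ is not transitive on $\{z_1,z_2,z_3\}$, and so it fixes some $z_j$. We can therefore colour the edges with $1,2,3$ in such a way that $G$ permutes the colours as it permutes the $z_j$.

Let $\G_j$ be the spanning subgraph of colour $j$, and let $A_j$ be its adjacency matrix. The three graphs $\G_j$ are isomorphic and vertex-transitive, so they are $2$-regular. The group $Q$ preserves every colour, and $\rho$ preserves colour $1$. Hence the rim edges either all have one colour, or have the colours $2$ and $3$ alternately. Applying $z_2$ shows that the hub edges follow the same pattern.
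\medskip

\noindent{\it Case 1.} All rim and hub edges have the same colour $j$.
\medskip

Then $\G_j$ consists of two cycles, with vertex sets $U$ and $V=U^{z_2}$. So every element of $G_j$ maps $f$ to $\pm f$, and up to sign $f$ has at most two other images under $G$. Now $\rho$ fixes $f$ and acts on these as a signed permutation. Thus $\rho^4$ is trivial on $W$, which contradicts Lemma~\ref{eigen}(1) because $n\ge5$.
\medskip

\noindent{\it Case 2.} The rim and hub edges have the colours $2$ and $3$ alternately.
\medskip

Then each vertex lies on two spokes of colour $1$, and for $j=2,3$ on one spoke and one other edge of colour $j$. So $A_1f=-2f$ and $A_2f=A_3f=0$, that is,
$$
(A_j+1+z_j)f=0\qquad (j=1,2,3).
$$
Conjugation by $G$ permutes these three operators, so each of them annihilates every $gf$. In particular, $A_1^2=(1+z_1)^2=2+2\rho^\ell$ on $W$.

On the other hand, $\G_1$ is $C$-invariant, so it consists of the spokes $\{u_i,v_{i+s}\}$ and $\{u_i,v_{i+s'}\}$ for two elements $s,s'\in S$. This gives $A_1^2=2+\rho^{s-s'}+\rho^{s'-s}$. Every eigenvalue $\zeta$ of $\rho$ on $W$ thus satisfies $\zeta^{s-s'}+\zeta^{s'-s}=2\zeta^\ell=\pm2$, and so $\zeta^{s-s'}=\zeta^\ell$. By Lemma~\ref{eigen}(1), $s-s'=\ell$.

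Consequently the two neighbours of any vertex in $\G_1$ lie in one block. The same then holds in $\G_2$ and $\G_3$. Hence $r$ is even, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We keep Hypothesis~\ref{hypo} and the notation of Section~\ref{sec:blocks}. First we find $n$.

\begin{lem}\label{order}
Either $n\in\{5,8\}$, or $n=12$, $\ell=6$ and $T=\{1,3,5\}$.
\end{lem}
\begin{proof}
{\it Case 1.} $\ell=1$. Here $G$ is primitive. It is not $2$-transitive, because $\G$ has even order and so is not $K_7$. By Theorem~\ref{M}, $n\in\{5,8\}$.
\medskip

\noindent{\it Case 2.} $\ell\ge3$. By Corollary~\ref{four} and Proposition~\ref{even}, $n=2\ell$ and $|T|=3$. So $\ell$ is even and $T=\{1,-1,\ell/2\}$. The adjacency graph of the blocks is edge-transitive. If $\ell\ge8$, then its edge $\{B_0,B_1\}$ lies on one $4$-cycle, whereas $\{B_0,B_{\ell/2}\}$ lies on two. Therefore $\ell=4$ or $6$, as required.
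\medskip

\noindent{\it Case 3.} $\ell=2$. We show that this does not occur. Here $r=6$, and by \eqref{eq:T}, $k$ and all elements of $S$ are odd. In particular, $e\ge4$. If the stabiliser of $B$ is $2$-transitive on $B$, then the $30$ paths of length two starting at $u_0$ end equally often at the other $2e-1$ vertices of $B$, which forces $e=8$. Together with Theorem~\ref{M}, this leaves $n=10$ and $n=16$.

Let $n=10$. By Lemma~\ref{eigen}(1), $\rho$ has an eigenvalue of even order on $W$. It is not $-1$, since $S(-1)=-4$ violates \eqref{eq:norm}. So $\zeta=\exp(\pi\mathrm{i}/5)$ is an eigenvalue. As $S$ contains four of the five odd residues, $|S(\zeta)|=1$. But $k\in\{\pm1,\pm3\}$, so both $|1+\zeta|$ and $|1+\zeta^k|$ are at least $2\cos(3\pi/10)>1$. This contradicts \eqref{eq:norm}.

Let $n=16$. Then the primitive $16$th roots of unity $\zeta=\exp(\pi\mathrm{i}/8)$ and $-\zeta$ are eigenvalues of $\rho$ on $W$. Put $\alpha=\zeta+\zeta^{-1}$ and $\beta=\zeta^k+\zeta^{-k}$. Since $S(-\zeta)=-S(\zeta)$, equation \eqref{eq:norm} gives $(2+\alpha)(2+\beta)=(2-\alpha)(2-\beta)$. Thus $\beta=-\alpha$, so $k=\pm7$ and $2k=\mp2$. By Lemma~\ref{common}, $A^2$ restricts to $4I+2J$ on each of the two blocks, where $J$ is the all-ones matrix. So the eigenvalues of $A$ lie in $\{\pm6,\pm2\}$. They include the eigenvalues of $M(\zeta^2)$, whose trace is $2\sqrt2$, a contradiction.
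\end{proof}

It remains to read off $S$ and $k$ from \eqref{eq:norm}.

\begin{proof}[Proof of Theorem~\ref{main}]
Hypothesis~\ref{hypo} holds with $G=\aut(\G)$, so Lemma~\ref{order} applies.
\medskip

\noindent{\it Case 1.} $n=5$.
\medskip

Every $4$-subset of $\Z_5$ is a translate of $\{0,1,2,3\}$, and $k\ne\pm1$ by Lemma~\ref{trace}(b). Hence $\G\cong\nest(5;1,2,3;2)$.
\medskip

\noindent{\it Case 2.} $n=8$.
\medskip

By Lemma~\ref{eigen}, equation \eqref{eq:norm} holds for $\zeta=\exp(\pi\mathrm{i}/4)$. Its left-hand side is
$$
\sum_{c\in\Z_8}\nu(c)\zeta^c=4-\nu(4)+\big(\nu(1)-\nu(3)\big)\sqrt2 .
$$
Its right-hand side is $6+4\sqrt2$, $4+2\sqrt2$ or $2$, according as $k=\pm1$, $\pm2$ or $\pm3$. As $\nu(4)\ge0$, the first is impossible.

If $k=\pm2$, then $\nu(4)=0$ and $\nu(3)=\nu(1)-2$. A rim edge lies on $\nu(1)$ triangles and a hub edge on $\nu(2)$, so $\nu(2)=\nu(1)$. Then $12=\sum_{c\ne0}\nu(c)=6\nu(1)-4$, which is absurd.

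So $k=\pm3$ and $\nu(4)=2$. After a translation, $S=\{0,4,x,y\}$ with $|\zeta^x+\zeta^y|^2=2$, that is, $x-y=\pm2$. Thus $\{x,y\}$ is one of $\{1,3\}$, $\{5,7\}$, $\{3,5\}$ and $\{7,1\}$. The first two choices give translates of $\{0,1,3,4\}$, and the last two give translates of $\{0,1,2,5\}$. Hence $\G\cong\nest(8;1,3,4;3)$ or $\nest(8;1,2,5;3)$.
\medskip

\noindent{\it Case 3.} $n=12$.
\medskip

By \eqref{eq:T}, $k\in\{\pm1,\pm5\}$ and $S=\{3,9,x,y\}$ with $x\in\{1,7\}$ and $y\in\{5,11\}$. As $S(-1)=-4$, equation \eqref{eq:norm} shows that $-1$ is not an eigenvalue of $\rho$ on $W$. So $k=\pm5$ by Lemma~\ref{trace}(b).

By Lemma~\ref{eigen}(1), $\rho$ has an eigenvalue $\zeta$ on $W$ of order $4$ or $12$. The right-hand side of \eqref{eq:norm} is then $4$ or $1$, respectively, and $S(\zeta)=\zeta^x+\zeta^y$. If $x-y=2$ in $\Z_{12}$, then $|S(\zeta)|^2$ is $0$ or $3$, respectively, which is impossible. Therefore $(x,y)=(1,5)$ or $(7,11)$. In both cases $S$ is a translate of $\{0,2,4,8\}$, and $\G\cong\nest(12;2,4,8;5)$.
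\end{proof}

\begin{rem}
Only Hypothesis~\ref{hypo} was used, so the argument also proves the more general form of the theorem given in \cite[Theorem~5.2]{K}.
\end{rem}

\end{document}
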